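\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{subsection}

\def\lie#1{\mathfrak{#1}}
\def\bs#1{\boldsymbol{#1}}
\def\cl#1{\mathcal{#1}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\OO{\mathcal O}
\def\HH{\mathbb H}
\def\GG{\mathsf G}
\def\QQ{\mathsf Q}
\def\LL{\mathsf L}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\Sym}{Sym}
\def\endd{\hfill$\diamond$}

\begin{document}
\title[Truncated Weyl Modules as Fusion Products]{Truncated Weyl Modules as Fusion Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lie g$ be a finite-dimensional simple Lie algebra. Chari, Fourier, and Sagaki conjectured that the local Weyl modules $W_N(\lambda)$ of $\lie g\otimes\C[t]/(t^N)$ are fusion products of certain irreducible modules. We determine exactly for which $\lie g$ this is true. In types $A$ and $C$ we realize $W_N(\lambda)$ as an explicit fusion product of irreducible modules, for all $N$ and $\lambda$. This proves the conjecture in type $A$. It also proves it in type $C$ once the choice of factors is made precise, which is necessary. In every other type we find truncated Weyl modules in the conjectured range which are not fusion products of irreducible modules. The main step is a product formula for the dimensions of certain spaces of semi-invariant functions on jet varieties. It is obtained from mixed Hodge modules on the flag variety of a larger general linear group.
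\end{abstract}

\maketitle

\section{Introduction}

Local Weyl modules, which go back to Chari and Pressley \cite{cp}, are the universal finite-dimensional highest-weight modules for Lie algebras of the form $\lie g\otimes A$. Here $\lie g$ is a complex simple Lie algebra and $A$ is a commutative algebra. For $A=\C[t]$ their characters are known, because they are fusion products, in the sense of Feigin and Loktev \cite{fl}, of the modules attached to the fundamental weights (see \cite{cl,naoi}). This paper concerns the case $A=\C[t]/(t^N)$, whose graded local Weyl modules $W_N(\lambda)$ are called truncated Weyl modules.

Every way of writing $\lambda$ as a sum of $N$ dominant weights gives a quotient $V(\mu^1)*\cdots*V(\mu^N)$ of $W_N(\lambda)$. Chari, Fourier, and Sagaki \cite{cfs} ordered the set $P^+(\lambda,N)$ of such $N$-tuples, and they proposed the following (see \cite{fou,fmm,kl}).

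\medskip\noindent\textbf{Conjecture:} If $N$ does not exceed the sum of the values of $\lambda$ on the simple coroots and $(\mu^1,\dots,\mu^N)$ is maximal in $P^+(\lambda,N)$, then $W_N(\lambda)\cong V(\mu^1)*\cdots*V(\mu^N)$.

\medskip Earlier work treats special weights or small rank. Ravinder \cite{rav} considered certain multiples of the highest root $\theta$. Kus and Littelmann \cite{kl} considered $\lie{sl}_2$ and certain weights $N\mu+\nu$ with $\nu$ zero or minuscule. Fourier, Martins, and Moura \cite{fmm}, extending \cite{fou}, proved the conjecture for all multiples of a fundamental weight $\omega_i$ such that $\alpha_i$ has coefficient $1$ in $\theta$. Barth and Kus \cite{bk} found presentations of the fusion products of two irreducible modules in rank two. A Gr\"obner basis approach is proposed in \cite{ffl}, and related fusion products are studied through Garsia--Haiman modules in \cite{km}.

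Our main result (Theorem \ref{t:main}) has no restriction on $\lambda$, $N$, or the rank. Let $\lie g$ be of type $A_n$ or $C_n$ and regard $\lambda$ as a partition. Let $\lambda^{(j)}$ consist of the columns $j,j+N,j+2N,\dots$ of its Young diagram. We prove that
\begin{equation*}
W_N(\lambda)\cong V(\lambda^{(1)})*\cdots*V(\lambda^{(N)}).
\end{equation*}
In type $A$ this is the whole conjecture. In type $C$ the tuple $(\lambda^{(j)})$ is maximal, but there can be other maximal tuples for which the conclusion fails. In all remaining types, we show that $W_N(m\theta)$ is not a fusion product of irreducible modules when $N\nmid m$ (Theorem \ref{t:false}). Thus the conjecture as stated holds precisely in type $A$, and its version for a suitable maximal tuple holds precisely in types $A$ and $C$.

The proof uses none of the cases just listed. What is needed is an upper bound for $\dim W_N(\lambda)$. Matrix coefficients, followed in type $C$ by a degeneration, reduce this to counting sections of a vector bundle on a jet variety of a flag variety (Theorem \ref{t:jets}). The jet variety is not compact. To deal with this, we regard $GL_n(\C[t]/(t^N))$ as the centralizer of a nilpotent matrix in $GL_{nN}$. The sections then live on an open part of a parabolic Steinberg variety, with complement of codimension at least two. The associated graded of a Hodge module gives a Cohen--Macaulay extension of the bundle across the complement. The vanishing theorem of Davis and Vilonen \cite{dv} turns the count into an Euler characteristic, which factors into $N$ terms.

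The passage to $GL_{nN}$ is suggested by the relation between truncated Yangians, finite $W$-algebras, and parabolic category $\cl O$ in \cite{brk}. The effect of intertwining functors on associated graded sheaves, which we derive in the form we need, is known from \cite{tan,br}. The degeneration in type $C$ is a geometric counterpart of King's symplectic tableaux \cite{king}.

Section \ref{s:main} contains the definitions and the statements, and Section \ref{s:pf} contains the proofs. In Section \ref{s:further} we show that the hypothesis of the main theorem of \cite{fmm} is necessary for simply laced $\lie g$, and we deduce inclusions of tensor products.

\section{The Main Results}\label{s:main}

All varieties and algebras are complex. A statement ending with $\diamond$ is proved, or settled, later in the paper.

\subsection{Truncated Weyl Modules}

Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a simple Lie algebra of rank $n$, with simple roots $\alpha_i$, simple coroots $h_i$, and fundamental weights $\omega_i$, numbered as in Bourbaki. Let $R^+$ and $P^+$ be the sets of positive roots and dominant weights, and let $x_\alpha^\pm,h_\alpha$ be an $\lie{sl}_2$-triple for $\alpha\in R^+$. We write $\theta$ for the highest root, $\het_i(\alpha)$ for the coefficient of $\alpha_i$ in $\alpha$, and $|\lambda|=\sum_i\lambda(h_i)$. We count $B_2$ as $C_2$ and $D_3$ as $A_3$.

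Fix $N\ge1$ and set
\begin{equation*}
A=\C[t]/(t^N).
\end{equation*}
For $\lambda\in P^+$, the truncated Weyl module $W_N(\lambda)$ is the $\lie g\otimes A$-module with one generator $v$ and the relations
\begin{equation}\label{e:weyl}
(\lie n^+\otimes A)v=0,\qquad (h\otimes f)v=f(0)\lambda(h)v,\qquad (x_{\alpha_i}^-)^{\lambda(h_i)+1}v=0,
\end{equation}
where $h\in\lie h$, $f\in A$, and $1\le i\le n$. It is a finite-dimensional graded module for $\lie g[t]=\lie g\otimes\C[t]$. For $N=1$ it is the irreducible $\lie g$-module $V(\lambda)$.

\subsection{Fusion Products}

Let $V^1,\dots,V^l$ be truncated Weyl modules and let $c_1,\dots,c_l\in\C$ be distinct. Twist $V^j$ by the automorphism $t\mapsto t+c_j$ of $\lie g[t]$. The tensor product of the twisted modules is generated by the tensor product of the generators, so it is filtered by the degree in $t$ on $U(\lie g[t])$. The associated graded module is the fusion product $V^1*\cdots*V^l$ of \cite{fl}. As a $\lie g$-module it is $V^1\otimes\cdots\otimes V^l$. By \cite[Proposition 3.2.2]{fmm}, for any choice of parameters there is a graded epimorphism
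\begin{equation}\label{e:epi}
W_{N_1+\cdots+N_l}(\mu^1+\cdots+\mu^l)\twoheadrightarrow W_{N_1}(\mu^1)*\cdots*W_{N_l}(\mu^l).
\end{equation}

Let $P^+(\lambda,N)$ be the set of tuples $\bs\mu=(\mu^1,\dots,\mu^N)$ of dominant weights with sum $\lambda$. Write $\bs\mu\le\bs\nu$ if, for all $\alpha\in R^+$ and all $k$, the sum of the $k$ smallest numbers $\mu^j(h_\alpha)$ is at most the corresponding sum for $\bs\nu$. We call $\bs\mu$ maximal if $\bs\mu\le\bs\nu$ implies $\bs\nu\le\bs\mu$.

\begin{con}[{see \cite[Conjecture 2.3.1]{fmm}}]\label{cj}
If $N\le|\lambda|$ and $\bs\mu$ is maximal in $P^+(\lambda,N)$, then $W_N(\lambda)\cong V(\mu^1)*\cdots*V(\mu^N)$ as graded $\lie g[t]$-modules.\endd
\end{con}

In types $A_n$ and $C_n$, identify $\lambda\in P^+$ with the partition $\lambda_1\ge\cdots\ge\lambda_n\ge0$ given by $\lambda_i=\lambda(h_i+\cdots+h_n)$. For any such partition, define partitions $\lambda^{(1)},\dots,\lambda^{(N)}$ by
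\begin{equation}\label{e:split}
\lambda^{(j)}_i=\left\lfloor\frac{\lambda_i+N-j}{N}\right\rfloor.
\end{equation}
They add up to $\lambda$. Our main result is:

\begin{thm}\label{t:main}
Let $\lie g$ be of type $A$ or $C$. For all $\lambda\in P^+$, all $N\ge1$, and all distinct fusion parameters, there is an isomorphism of graded $\lie g[t]$-modules
\begin{equation*}
W_N(\lambda)\cong V(\lambda^{(1)})*\cdots*V(\lambda^{(N)}).
\end{equation*}
The tuple $(\lambda^{(1)},\dots,\lambda^{(N)})$ is maximal in $P^+(\lambda,N)$. In type $A$, every maximal tuple is a permutation of it.\endd
\end{thm}

In particular, $\ch W_N(\lambda)=\prod_j\ch V(\lambda^{(j)})$, and this fusion product does not depend on the parameters. The next result shows that the restrictions on the type cannot be removed.

\begin{thm}\label{t:false}\hfill
\begin{enumerate}[(a)]
\item If $\lie g$ is not of type $A$ or $C$ and $N\nmid m$, then $W_N(m\theta)$ is not a fusion product of irreducible modules.
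\item If $\lie g$ is of type $C_n$ with $n\ge2$ and $\lambda=2\omega_1+\omega_2$, then $(2\omega_1,\omega_2)$ is maximal in $P^+(\lambda,2)$, but $W_2(\lambda)\not\cong V(2\omega_1)*V(\omega_2)$.\endd
\end{enumerate}
\end{thm}

Taking $N=2$ and $m=3$ in (a), we obtain:

\begin{cor}
Conjecture \ref{cj} holds for $\lie g$ if and only if $\lie g$ is of type $A$. If the isomorphism is only required for some maximal $\bs\mu$, it holds if and only if $\lie g$ is of type $A$ or $C$.\hfill\qedsymbol
\end{cor}

\subsection{Semi-Invariants on Jet Varieties}

If $Z$ is a smooth variety, its set $Z(A)$ of $A$-points is a smooth variety, fibered in affine spaces over $Z$. Fix $\bs r=(r_1,\dots,r_n)\in\Z_{\ge0}^n$. Let $Fl_n$ be the variety of complete flags $C_1\subset\cdots\subset C_n=\C^n$, and let $\cl T$ be the total space of the vector bundle $\bigoplus_iC_i^{\oplus r_i}$ on $Fl_n$. The group $GL_n(A)$ acts on $\cl T(A)$.

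For a partition $\lambda$ with at most $n$ parts, let $\Gamma_N(\lambda,\bs r)$ be the space of regular functions $f$ on $\cl T(A)$ such that
\begin{equation}\label{e:semi}
f(gz)=\prod_{i=1}^n g_{ii}(0)^{\lambda_i}\,f(z)\qquad\text{for all lower triangular } g\in GL_n(A).
\end{equation}
Writing $[y^m]$ for the coefficient of $y^m$ in a power series, set
\begin{equation*}
D_{\bs r}(\lambda)=\det\Big([y^{\lambda_i-i+k}]\,(1-y)^{-(r_k+\cdots+r_n)}\Big)_{1\le i,k\le n}.
\end{equation*}
Theorem \ref{t:main} will be deduced from the following product formula.

\begin{thm}\label{t:jets}
For all $N$, $\lambda$, and $\bs r$, we have $\dim\Gamma_N(\lambda,\bs r)=\prod_{j=1}^ND_{\bs r}(\lambda^{(j)})$.\endd
\end{thm}

\section{Proofs}\label{s:pf}

\subsection{Hodge Modules}\label{ss:hodge}

By a Hodge module on a smooth variety $Y$ we mean an algebraic mixed Hodge module in the sense of Saito. We use left $\cl D$-modules, ignore Tate twists, and normalize smooth pull-backs to be exact. Let $M_{\le p}$ be the Hodge filtration of $M$. The associated graded $\gr M$ is a coherent sheaf on $T^*Y$, which we also regard as a quasi-coherent sheaf on $Y$. The functor $\gr$ is exact and extends to complexes. We write $\mathbb D$ for duality, $K$ for canonical bundles, and $D^{\le0}$ for complexes with no cohomology in positive degrees.

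Besides the six functor formalism, we use the following facts \cite{sa1,sa2,lau}.
\begin{enumerate}[({H}1)]
\item The direct image $f_*$ by an affine morphism preserves $D^{\le0}$. Suppose the inclusion $j:O\to Y$ of a smooth locally closed subvariety is an affine morphism. Then $j_*\OO_O$ and $j_!\OO_O$ are Hodge modules, dual to each other. Away from $\overline O\setminus O$, both have associated graded $\OO_{T^*_OY}\otimes\det\cl N$, where $\cl N$ is the normal bundle.
\item The functor $\gr$ commutes with external products and smooth pull-backs. If $p$ is smooth and projective, then $\gr p_*M\cong Rp_*\gr {\rm DR}_p(M)$, where ${\rm DR}_p$ is the relative de Rham complex ending in degree $0$. In particular, for a projection $p:Y'\times Y\to Y$, one obtains $\gr p_*M$ by taking the derived restriction of $\gr M$ to $Y'\times T^*Y$, tensoring with $K_{Y'}$, and pushing forward to $T^*Y$.
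\item $R\cl Hom(\gr M,\OO_{T^*Y})[\dim Y]\cong\gr\mathbb DM\otimes K_Y$.
\end{enumerate}

Let $E$ be a vector space of dimension $d$ and let $\cl B$ be its variety of complete flags $F=(F_k)$. We identify
\begin{equation*}
T^*\cl B=\{(x,F)\in\lie{gl}(E)\times\cl B: xF_k\subseteq F_{k-1}\text{ for all }k\}.
\end{equation*}
For $\xi\in\Z^d$, put $\OO(\xi)=\bigotimes_k(F_k/F_{k-1})^{-\xi_k}$, and call $\xi$ dominant if it is weakly decreasing. Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $\Z^d$ and let $\rho=(-1,-2,\dots,-d)$. Then $K_{\cl B}\cong\OO(-2\rho)$, non-equivariantly.

From now on $Y=\cl B\times\cl B$. Its points are written $(F,F')$, and $\OO(\xi,\xi')=\OO(\xi)\boxtimes\OO(\xi')$. The following is the case of \cite[Theorem 1.3]{dv} with group $GL(E)\times GL(E)$ and integral, possibly singular, twist.

\begin{thm}[Davis--Vilonen]\label{t:dv}
If $M$ is a Hodge module on $Y$ and $\xi,\xi'$ are dominant, then $H^i(Y,M_{\le p}\otimes\OO(\xi-\rho,\xi'-\rho))=0$ for all $i>0$ and all $p$.\hfill\qedsymbol
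\end{thm}

For a vector bundle $\cl V$ on $Y$, set
\begin{equation*}
\HH(M,\cl V)=R\Gamma(Y,\gr M\otimes\OO(-\rho,-\rho)\otimes\cl V).
\end{equation*}
Call $\cl V$ \emph{good} if $\HH(M,\cl V)\in D^{\le0}$ for every Hodge module $M$. The same then holds for every bounded complex $M\in D^{\le0}$. Extensions and direct summands of good bundles are good. By Theorem \ref{t:dv}, $\OO(\xi,\xi')$ is good when $\xi$ and $\xi'$ are dominant.

\subsection{More About Cohomology Vanishing}

Fix $1\le k<d$ and one of the two factors of $Y$. Let $\pi:Y\to\bar Y$ be the $\mathbb P^1$-bundle which forgets the $k$-th subspace in that factor. Until the end of Lemma \ref{l:int}, the symbols $F_l$ and $\OO(\xi)$ refer to that factor. The relative tangent bundle is $T_\pi=\OO(\epsilon_k-\epsilon_{k+1})$.

Let $p_1,p_2$ be the projections of $Y\times_{\bar Y}Y$, let $\Delta$ be the diagonal, and let $\iota$ be the inclusion of its complement. The intertwining functors of \cite{bb} are
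\begin{equation*}
I_*M=(p_2\iota)_*(p_1\iota)^*M\qquad\text{and}\qquad I_!M=(p_2\iota)_!(p_1\iota)^*M.
\end{equation*}
They are mutually inverse, since the convolution of their kernels is the constant sheaf on $\Delta$. As $p_2\iota$ is affine, $I_*$ preserves $D^{\le0}$. Let $\sigma_k$ be the transposition $(k,k+1)$.

\begin{lem}\label{l:int}
Let $M$ be a Hodge module on $Y$ and let $\cl Z$ be a vector bundle pulled back from $\bar Y$.
\begin{enumerate}[(a)]
\item If $\zeta_{k+1}=\zeta_k+1$, then $\HH(I_*M,\OO(\zeta)\otimes\cl Z)\cong\HH(M,\OO(\sigma_k\zeta)\otimes\cl Z)$.
\item Let $0\le a<k$ and $\cl E_l=(F_l/F_a)^*$. If $\cl E_k\otimes\cl Z$ is good, so is $\cl E_{k+1}\otimes\cl Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Locally on the target of $p_1$, the pair $(Y\times_{\bar Y}Y,\Delta)$ is a product with $(\mathbb P^1,\infty)$. Hence $\iota_*\iota^*p_1^*M=p_1^*M(*\Delta)$, and the $p$-th step of its Hodge filtration is $\sum_{l\ge0}p_1^*M_{\le p-l}((l+1)\Delta)$. Its de Rham complex relative to $p_2$ contains the subcomplex
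\begin{equation}\label{e:log}
p_1^*M\longrightarrow p_1^*(M\otimes T_\pi^*)(\Delta).
\end{equation}
The fibers of $p_2$ are transverse to $\Delta$. So, for $l\ge1$, the differential maps the leading polar parts of order $l$ in step $p-1$ isomorphically onto those of order $l+1$ in step $p$; both have coefficients in $M_{\le p-l}$. Therefore the inclusion of \eqref{e:log} is a filtered quasi-isomorphism.

We have $\OO(\Delta)=p_1^*\OO(-\epsilon_{k+1})\otimes p_2^*\OO(\epsilon_k)$, and $\OO(\epsilon_k-\rho)$ is pulled back from $\bar Y$. Thus $p_2^*\OO(-\rho)(\Delta)=p_1^*(\OO(-\rho)\otimes T_\pi)$. By (H2) and the projection formula, for every vector bundle $\cl V$, the complex $\HH(I_*M,\cl V)$ is the cone of
\begin{equation}\label{e:cone}
\HH\big(M,\ T_\pi\otimes Rp_{1*}(p_2^*\cl V(-\Delta))\big)\longrightarrow\HH\big(M,\ Rp_{1*}p_2^*\cl V\big).
\end{equation}
The arrow is induced by $\OO(-\Delta)\subset\OO$ and by the action of $T_\pi$ on $\gr M$. The factor $\cl Z$ passes through $Rp_{1*}p_2^*$, so we omit it from the calculation of these direct images.

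(a) The bundle $\cl V=\OO(\zeta)$ has degree $-1$ on the fibers of $\pi$, so the target of \eqref{e:cone} vanishes. Since $R\pi_*T_\pi^*=\OO[-1]$, we have $Rp_{1*}(p_2^*\cl V(-\Delta))=\OO(\zeta)[-1]$. Finally, $T_\pi\otimes\OO(\zeta)=\OO(\sigma_k\zeta)$.

(b) For $\cl V=\cl E_k$ we have
\begin{equation*}
Rp_{1*}p_2^*\cl V=\cl E_{k+1},\qquad Rp_{1*}(p_2^*\cl V(-\Delta))=\ker(\cl E_{k+1}\to\cl E_k)=\OO(\epsilon_{k+1}).
\end{equation*}
Thus \eqref{e:cone} comes from a map of bundles $\OO(\epsilon_k)\to\cl E_{k+1}$ on $T^*Y$. Up to sign, it is the transpose of $x:F_{k+1}/F_k\to F_k/F_{k-1}$. It is therefore the restriction of $x^*:\cl E_k\to\cl E_{k+1}$ to $\OO(\epsilon_k)=\ker(\cl E_k\to\cl E_{k-1})$. So the two-term complex $\OO(\epsilon_k)\to\cl E_{k+1}$ is quasi-isomorphic to $\cl E_k\to\cl E_{k+1}\oplus\cl E_{k-1}$, and there is a distinguished triangle
\begin{equation*}
\HH(M,\cl E_k\otimes\cl Z)\to\HH(M,(\cl E_{k+1}\oplus\cl E_{k-1})\otimes\cl Z)\to\HH(I_*M,\cl E_k\otimes\cl Z).
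\end{equation*}
The outer terms lie in $D^{\le0}$, hence so does the middle one.
\end{proof}

\begin{prop}\label{p:good}
If $\xi,\xi'$ are dominant and $1\le k_1\le\cdots\le k_l\le d$, then the bundle $\OO(\xi,\xi')\otimes(F'_{k_1})^*\otimes\cdots\otimes(F'_{k_l})^*$ is good.
\end{prop}

\begin{proof}
We use induction on $l$, the case $l=0$ being Theorem \ref{t:dv}. Put $\cl Z=\OO(\xi,\xi')\otimes(F'_{k_2})^*\otimes\cdots\otimes(F'_{k_l})^*$. Cut $\{1,\dots,k_1\}$ into the maximal intervals $\{a+1,\dots,b\}$ on which $\xi'$ is constant. Then $(F'_{k_1})^*$ is filtered by the bundles $(F'_b/F'_a)^*$, and it suffices to show that each $(F'_b/F'_a)^*\otimes\cl Z$ is good.

Since $\xi'+\epsilon_{a+1}$ is dominant, $(F'_{a+1}/F'_a)^*\otimes\cl Z$ is good by induction. For $a<k<b$, the bundle $\cl Z$ is pulled back by the map forgetting $F'_k$. Now apply Lemma \ref{l:int}(b) for $k=a+1,\dots,b-1$.
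\end{proof}

\subsection{A Cohen--Macaulay Sheaf}\label{ss:cm}

Take $E=A^n$, so that $d=nN$, and let $e\in\lie{gl}(E)$ be multiplication by $t$. The centralizer of $e$ in $\GG=GL(E)$ is $\mathsf H=GL_n(A)$. Let $u_1,\dots,u_n$ be the standard $A$-basis. We use the $\C$-basis
\begin{equation*}
u_{(i,j)}=t^{N-j}u_i\qquad(1\le i\le n,\ 1\le j\le N),
\end{equation*}
and identify $(i,j)$ with $(i-1)N+j\in\{1,\dots,d\}$. The indices with a given $i$ form a \emph{block}. Let $F^0\in\cl B$ be the flag of this ordered basis.

Let $\cl Q$ be the variety of flags $U_1\subset\cdots\subset U_N=E$ with $\dim U_j=nj$. Let $\QQ\supseteq\mathsf H$ be the stabilizer of the flag $U^0_j=t^{N-j}E$, and let $\lie u$ be the nilradical of its Lie algebra. Let $\LL=\prod_jGL(t^{N-j}\C^n)$ be its Levi subgroup. The elements of $\lie u$ with $n$ Jordan blocks of size $N$ form the open orbit $\QQ\cdot e\cong\QQ/\mathsf H$.

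The $\GG$-orbits in $\cl Q\times\cl B$ are indexed by the words $w=(w_1,\dots,w_d)$ in which each of the letters $1,\dots,N$ occurs $n$ times:
\begin{equation*}
\Omega_w=\big\{(U,F):\dim(F_k\cap U_j)=\#\{l\le k:w_l\le j\}\text{ for all }j,k\big\}.
\end{equation*}
The projection $\Omega_w\to\cl B$ is a bundle of Schubert cells. Hence it is an affine morphism, and so is the inclusion of $\Omega_w$. Let $O_w\subseteq\cl B$ be the fiber of $\Omega_w$ over $U^0$, which is a $\QQ$-orbit. Let $J_{w*}$ and $J_{w!}$ be the two extensions of $\OO_{O_w}$ to $\cl B$, as in (H1).

The $\QQ$-equivariant Hodge module $J_{w*}\boxtimes J_{w'!}$ on $Y$ induces a Hodge module on $\GG\times^{\QQ}Y=\cl Q\times Y$. Concretely, one extends the constant module on $\Omega_w\times_{\cl Q}\Omega_{w'}$ by $*$ in the variable $F$ and by $!$ in the variable $F'$, in either order. Let $J_{w*}\star J_{w'!}$ be its direct image on $Y$, and define $J_{w!}\star J_{w'*}$ in the same way.

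\begin{lem}\label{l:star}
The complexes $J_{w*}\star J_{w'!}$ and $J_{w!}\star J_{w'*}$ are Hodge modules, dual to each other. If $w_k<w_{k+1}$, the functor $I_!$ for the $k$-th subspace of the first factor sends $J_{w!}\star J_{w'*}$ to $J_{(\sigma_kw)!}\star J_{w'*}$.
\end{lem}

\begin{proof}
The first complex is the direct image of a Hodge module by the affine morphism $\Omega_w\times\cl B\to Y$, so it lies in $D^{\le0}$. By symmetry, so does the second. They are dual because $\cl Q$ is projective. Hence both are concentrated in degree $0$.

Suppose $w_k<w_{k+1}$. Consider the triples $(U,F,F'')$ such that $(U,F)\in\Omega_w$ and $F''$ differs from $F$ exactly in the $k$-th subspace. By the Bruhat decomposition, forgetting $F$ maps them isomorphically onto $\Omega_{\sigma_kw}$. The last claim follows by base change.
\end{proof}

From now on, let $w=(1,\dots,N,1,\dots,N,\dots,1,\dots,N)$ and
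\begin{equation*}
O=O_w=\QQ F^0,\qquad M=J_{w*}\star J_{w!},\qquad\cl G=\gr J_{w*},\qquad\cl G'=\gr J_{w!}.
\end{equation*}
Since $\QQ$ preserves the Hodge filtrations, $\cl G$ and $\cl G'$ are $\QQ$-equivariant sheaves on $\lie u\times\cl B$. Embed $T^*Y$ in $(\lie{gl}(E)\times\cl B)^2$, with a change of sign in the second factor. The induced module on $\cl Q\times Y$ has associated graded $\GG\times^{\QQ}(\cl G\boxtimes\cl G')$. By $\GG$-equivariance, this lies on the zero fiber of the moment map, where the component in $T^*_{U^0}\cl Q=\lie u$ is $x'-x$. Therefore (H2) gives
\begin{equation}\label{e:grM}
\gr M\cong Rq_*\Big(\GG\times^{\QQ}\big((\cl G\boxtimes^L_{\lie u}\cl G')\otimes\det\lie u\big)\Big).
\end{equation}
Here $\boxtimes^L_{\lie u}$ is the derived restriction of the external product to $x=x'$, and $q:\GG\times^{\QQ}(\lie u\times Y)\to(\lie{gl}(E)\times\cl B)^2$ is the action map. We give $\gr M$ the $\GG$-equivariant structure of the right-hand side.

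Fix a partition $\lambda$ with at most $n$ parts, and define $\gamma,\eta\in\Z^d$ by
\begin{equation*}
\gamma_{(i,j)}=-\lambda^{(N+1-j)}_{n+1-i},\qquad\eta_{(i,j)}=-i.
\end{equation*}
On each block, $\gamma$ is weakly decreasing and varies by at most $1$. Moreover $\gamma_{(i,N)}\ge\gamma_{(i+1,N)}\ge\gamma_{(i+1,1)}-1$. Hence
\begin{equation}\label{e:dom}
\gamma+\eta\quad\text{and}\quad\eta\quad\text{are dominant.}
\end{equation}

Let $\cl P$ be the variety of flags $C_1\subset\cdots\subset C_n=E$ with $\dim C_i=iN$, and map $\cl B$ to $\cl P$ by $C_i=F_{iN}$. The bundle $\OO(\eta)$ is pulled back from an ample bundle on $\cl P$. Let $S=(\lie{gl}(E)\times\cl P)^2$, let $\Pi:T^*Y\to S$ be the natural proper map, and set
\begin{equation*}
\cl F=R\Pi_*\big(\gr M\otimes\OO(\gamma+\eta-\rho,\eta-\rho)\big)\otimes(\det E)^{n(N-1)}.
\end{equation*}
The last factor only affects the equivariant structure.

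\begin{prop}\label{p:cm}
$\cl F$ is a Cohen--Macaulay sheaf of pure dimension $\dim Y$.
\end{prop}

\begin{proof}
By (H3), the Grothendieck dual of $\cl F$ is $\cl F^\vee[\dim Y]$, where
\begin{equation*}
\cl F^\vee=R\Pi_*\big(\gr(J_{w!}\star J_{w*})\otimes\OO(-\gamma-\eta-\rho,-\eta-\rho)\big).
\end{equation*}
We must show that $\cl F$ and $\cl F^\vee$ are sheaves. Both are direct images of sheaves, so it suffices to show that they lie in $D^{\le0}$. By Serre's theorem, this can be tested on global cohomology after twisting by $\OO(c\eta,c\eta)$ with $c\gg0$. For $\cl F$, it follows from \eqref{e:dom} and Theorem \ref{t:dv}.

For $\cl F^\vee$, we need
\begin{equation}\label{e:dual}
\HH\big(J_{w!}\star J_{w*},\ \OO(\zeta,(c-1)\eta)\big)\in D^{\le0},\qquad\text{where }\zeta=(c-1)\eta-\gamma.
\end{equation}
On each block, $\zeta$ is weakly increasing and varies by at most $1$. Sort each block into decreasing order, by successively applying transpositions $\sigma_k$ at places where the current weight has $\zeta_{k+1}=\zeta_k+1$. Apply the same transpositions to the first of the two words. Within a block, the entry of the weight remains a weakly increasing function of the letter in the same position. So the current word has $w_k<w_{k+1}$ at each step.

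By Lemma \ref{l:star}, the module before each step is $I_*$ of the module after it. By Lemma \ref{l:int}(a), the complex in \eqref{e:dual} does not change. For $c\gg0$ the sorted weight is dominant, and Theorem \ref{t:dv} applies.
\end{proof}

By \eqref{e:grM}, the sheaf $\cl F$ is supported on
\begin{equation*}
\Sigma=\{(x,C,C'): x^N=0,\ xC_i\subseteq C_i,\ xC'_i\subseteq C'_i\text{ for all }i\},
\end{equation*}
embedded in $S$ by $x'=x$. At a point of $\Sigma$, the $2n$ quotients $C_i/C_{i-1}$ and $C'_i/C'_{i-1}$ are $N$-dimensional $A$-modules, with $t$ acting by $x$. Let $\Sigma^\circ$ be the open subset where all of them are free. Setting $X=Fl_n(A)\subseteq\cl P$, we have
\begin{equation*}
\Sigma^\circ=\GG\times^{\mathsf H}(X\times X).
\end{equation*}

\begin{lem}\label{l:codim}
$\dim(\Sigma\setminus\Sigma^\circ)\le\dim Y-2$.
\end{lem}

\begin{proof}
Suppose all quotients except possibly one, say $C_i/C_{i-1}$, are free. Then $E$ is free, as the flag $C'$ shows, and so are $C_{i-1}$ and $E/C_i$. Free $A$-modules are both projective and injective. Hence $C_i/C_{i-1}$ is a direct summand of $E$, so it is free. Thus, at a point of $\Sigma\setminus\Sigma^\circ$, at least two quotients have more than one Jordan block.

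Each such quotient has a positive-dimensional family of $x$-stable complete flags. Consider the Steinberg variety $T^*\cl B\times_{\lie{gl}(E)}T^*\cl B$, which has dimension $\dim Y$. Its fibers over $\Sigma\setminus\Sigma^\circ$ have dimension at least $2$, and the claim follows.
\end{proof}

It remains to identify $\cl F$ on $\Sigma^\circ$. Let $\cl N$ be the normal bundle of $O$. Its dual at $F^0$ is spanned by the matrix units sending $u_{(i',j')}$ to $u_{(i,j)}$ with $i\le i'$ and $j<j'$. A $\QQ$-equivariant line bundle on $O$ is determined by the weight of the diagonal torus at $F^0$. Hence $\det\cl N\cong\OO(\kappa)|_O$, where
\begin{equation*}
\kappa_{(i,j)}=(n-i+1)(N-j)-i(j-1).
\end{equation*}
This gives $(\kappa+\eta-\rho)_{(i,j)}=n(N-j)$. Let $\det_j$ be the determinant of the $j$-th factor of $\LL$, and let $\psi=\prod_j\det_j^{-n(N-j)}$, a character of $\QQ$. Since $\det\lie u=\prod_j\det_j^{n(N+1-2j)}$, we obtain
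\begin{equation}\label{e:twist}
\det\cl N\otimes\OO(\eta-\rho)|_O\cong\OO_O\otimes\psi,\qquad\det\lie u\otimes(\det E)^{n(N-1)}=\psi^{-2}.
\end{equation}

\begin{lem}\label{l:open}
Away from $\Sigma\setminus\Sigma^\circ$, the sheaf $\cl F$ is the line bundle $\GG\times^{\mathsf H}(\cl L\boxtimes\OO_X)$ on $\Sigma^\circ$. Here $\cl L$ is the $\mathsf H$-equivariant line bundle on $X$ such that an upper triangular $g\in\mathsf H$ acts on its fiber at the standard flag by $\prod_ig_{ii}(0)^{\lambda_{n+1-i}}$.
\end{lem}

\begin{proof}
Over the orbit of $e$, the variety $\GG\times^{\QQ}\lie u$ is $\GG\times^{\QQ}(\QQ\cdot e)=\GG/\mathsf H$. Over $\QQ\cdot e$, the sheaves $\cl G$ and $\cl G'$ are induced from their restrictions $\cl G_e$ and $\cl G'_e$ to $\{e\}\times\cl B$. In particular they are flat over $\QQ\cdot e$. So \eqref{e:grM} becomes $\GG\times^{\mathsf H}((\cl G_e\boxtimes\cl G'_e)\otimes\det\lie u)$ there.

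A flag in $X$ has a unique $e$-stable complete refinement. These refinements form the orbit $\mathsf HF^0\cong X$, which lies in $O$. Near this orbit, (H1) identifies both $\cl G$ and $\cl G'$ with $\det\cl N$ on the smooth variety
\begin{equation*}
T^*_O\cl B=\{(x,F)\in T^*\cl B:x\in\lie u,\ F\in O\}.
\end{equation*}
The scheme-theoretic fiber of this variety over $e$ is smooth, because $\QQ\cdot e$ is open in $\lie u$. Thus, over $X$, both $\cl G_e$ and $\cl G'_e$ are the restriction of $\det\cl N$ to $\mathsf HF^0$. By \eqref{e:twist}, the lemma holds with $\cl L=\OO(\gamma)|_{\mathsf HF^0}$. The character is as stated since $-\sum_j\gamma_{(i,j)}=\lambda_{n+1-i}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:jets}}

Let $\cl Y$ be the component of total degree $\lambda_1+\cdots+\lambda_n$ of $\Sym\big(\bigoplus_i(C_i^*)^{\oplus r_i}\big)$. It is a vector bundle on $\cl P$, which we pull back to $\cl B$ and to the second factors of $S$ and $Y$. Its sections over $X$ are the functions on $\cl T(A)$ of that degree along the fibers. Every function satisfying \eqref{e:semi} has this degree, as scalar matrices show.

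Let $\mathsf H^+\subseteq\mathsf H$ be the upper triangular subgroup. By Lemma \ref{l:open},
\begin{equation*}
H^0(\Sigma^\circ,\cl F\otimes\cl Y)^{\GG}=\big(\cl L_{F^0}\otimes H^0(X,\cl Y)\big)^{\mathsf H^+}.
\end{equation*}
This is the space of functions with $f(gz)=\prod_ig_{ii}(0)^{\lambda_{n+1-i}}f(z)$ for all $g\in\mathsf H^+$. Reversing the basis of $A^n$ identifies it with $\Gamma_N(\lambda,\bs r)$.

By Proposition \ref{p:cm} and Lemma \ref{l:codim}, the sheaf $\cl F\otimes\cl Y$ has depth at least $2$ along $\Sigma\setminus\Sigma^\circ$. So its sections over $\Sigma^\circ$ extend uniquely to $S$. Next, $\cl Y$ is a direct summand of a sum of tensor products of the bundles $(F'_{iN})^*$. By \eqref{e:dom} and Proposition \ref{p:good}, $\cl F\otimes\cl Y$ has no higher cohomology. Writing $\chi$ for Euler characteristics, we conclude that
\begin{equation}\label{e:chi}
\dim\Gamma_N(\lambda,\bs r)=\chi\big(R\Gamma(S,\cl F\otimes\cl Y)^{\GG}\big).
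\end{equation}

To compute this number, put
\begin{gather*}
\mathsf V=R\Gamma(\cl B,\cl G\otimes\OO(\gamma+\eta-\rho))\otimes\psi^{-1},\\
\mathsf V'=R\Gamma(\cl B,\cl G'\otimes\OO(\eta-\rho)\otimes\cl Y)\otimes\psi^{-1}.
\end{gather*}
These are bounded complexes of $\QQ$-equivariant $\C[\lie u]$-modules with finitely generated cohomology. Some central cocharacter of $\LL$ has positive weights on $\lie u^*$. In all characters below, its weights are bounded below and have finite multiplicities. So these characters and their products are well defined.

By \eqref{e:grM}, \eqref{e:twist}, and Frobenius reciprocity, the complex in \eqref{e:chi} is the derived space of $\QQ$-invariants of $\mathsf V\otimes^L_{\C[\lie u]}\mathsf V'$. Compute the tensor product by the Koszul complex, and the invariants by the $\LL$-invariant part of the Chevalley--Eilenberg complex of $\lie u$. Each contributes a factor $\sum_k(-1)^k\ch\Lambda^k\lie u^*=(\ch\C[\lie u])^{-1}$. Thus \eqref{e:chi} is the multiplicity of the trivial $\LL$-module in
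\begin{equation}\label{e:prod}
\frac{\ch\mathsf V}{\ch\C[\lie u]}\cdot\frac{\ch\mathsf V'}{\ch\C[\lie u]}.
\end{equation}

We claim that, for every $\QQ$-equivariant vector bundle $\cl V$ on $\cl B$, we have the following equalities of $\LL$-characters:
\begin{equation}\label{e:verma}
\chi(\cl B,\cl G\otimes\cl V)=\chi(\cl B,\cl G'\otimes\cl V)=\ch\C[\lie u]\cdot\chi(\LL F^0,\det\cl N\otimes\cl V).
\end{equation}
Passing to an associated graded does not change these Euler characteristics. So we may replace $\cl G$ and $\cl G'$ by the $\cl D$-modules $J_{w*}$ and $J_{w!}$. The stabilizers of $\QQ$ on $\cl B$ are connected, so the simple $\QQ$-equivariant $\cl D$-modules are self-dual. Hence $J_{w*}$ and $J_{w!}$ have the same composition factors, which gives the first equality.

The cohomology of $J_{w*}\otimes\cl V$ can be computed on the open set obtained by removing $\overline O\setminus O$. There it is filtered by the bundles $\Sym^m\cl N\otimes\det\cl N\otimes\cl V$ on $O$. The natural map $O\to\LL F^0$ is a bundle of affine spaces. As a variety with an action of the diagonal torus, its fiber over $F^0$ is $\lie u/\cl N^*_{F^0}$. The functions on this fiber and $\Sym\cl N_{F^0}$ together have the character of $\C[\lie u]$. This proves \eqref{e:verma}.

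By \eqref{e:twist} and \eqref{e:verma}, the character \eqref{e:prod} equals $\chi(\LL F^0,\OO(\gamma))\,\chi(\LL F^0,\cl Y)$. Now $\LL F^0=(Fl_n)^N$. On it, each $C_i$ is the direct sum of the $N$ tautological bundles of rank $i$. Also, by the Borel--Weil theorem, $\chi(\LL F^0,\OO(\gamma))$ is the external product of the irreducible $GL_n$-characters of highest weights $\lambda^{(N)},\dots,\lambda^{(1)}$. Hence
\begin{equation*}
\dim\Gamma_N(\lambda,\bs r)=\prod_{j=1}^Nm(\lambda^{(j)}),
\end{equation*}
where $m(\nu)$ is the multiplicity of the dual of the irreducible $GL_n$-module of highest weight $\nu$ in $\chi\big(Fl_n,\Sym(\bigoplus_i(C_i^*)^{\oplus r_i})\big)$.

The latter bundle is filtered by line bundles $\OO(\beta)$, $\beta\in\Z^n$, with multiplicities $c_\beta$ given by
\begin{equation*}
\sum_\beta c_\beta y^\beta=\prod_{k=1}^n(1-y_k)^{-(r_k+\cdots+r_n)}.
\end{equation*}
With $\delta=(-1,\dots,-n)$, Bott's theorem gives
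\begin{equation*}
m(\nu)=\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\,c_{\sigma(\nu+\delta)-\delta}=D_{\bs r}(\nu).
\end{equation*}
This completes the proof.\hfill\qedsymbol

\subsection{Proof of Theorem \ref{t:min}}

By \eqref{e:epi}, the isomorphism follows from
\begin{equation}\label{e:bound}
\dim W_N(\lambda)\le\prod_{j=1}^N\dim V(\lambda^{(j)}).
\end{equation}
Let $G$ be $SL_{n+1}$ or $Sp_{2n}$. Choose the basis of the natural representation so that the first $n$ vectors span the flag fixed by the Borel subgroup. Send $g\in G$ to the transpose of the matrix of its first $n$ columns, and let $\cl I$ be the image. Then $G\to\cl I$ is a locally trivial principal bundle for a subgroup of $\exp\lie n^+$. Right multiplication by an element of the Levi subgroup $GL_n$ becomes left multiplication by its transpose.

The module $W_N(\lambda)$ is a rational representation of $G(A)$, generated by $v$. For $\phi\in W_N(\lambda)^*$, consider the function $g\mapsto\phi(gv)$. By \eqref{e:weyl}, it descends to $\cl I(A)$ and satisfies \eqref{e:semi}. This identifies $W_N(\lambda)^*$ with a space $\Phi$ of regular functions on $\cl I(A)$ which satisfy \eqref{e:semi}.

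\medskip\noindent\emph{Type $A$.} Here $\cl I$ consists of the $n\times(n+1)$ matrices of rank $n$. The complement of $\cl I(A)$ in the space of all matrices over $A$ has codimension $2$, so the functions in $\Phi$ extend to that space. For $\bs r=(0,\dots,0,n+1)$, the variety $\cl T$ is the product of $Fl_n$ and the space of matrices. Hence $\Phi\subseteq\Gamma_N(\lambda,\bs r)$. The Jacobi--Trudi formula gives $D_{\bs r}(\nu)=\dim V(\nu)$, and \eqref{e:bound} follows from Theorem \ref{t:jets}.

\medskip\noindent\emph{Type $C$.} Here $\cl I$ consists of the spanning tuples $z=(a_1,b_1,\dots,a_n,b_n)$ of vectors in $\C^n$ with $\sum_ia_i\wedge b_i=0$. We degenerate it to an open subset of $\cl T$ for $\bs r=(2,\dots,2)$.

The group $SL_2^n$ acts on the pairs $(a_i,b_i)$. Let $\cl U\subseteq(\C^n)^{2n}$ be the union of the $SL_2^n$-translates of the open set where $a_1,\dots,a_n$ is a basis. Let $\lie I$ be the closure in $\cl U\times\C$ of
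\begin{equation*}
\Big\{(z,s):s\ne0,\ \sum_is^i\,a_i\wedge b_i=0\Big\}.
\end{equation*}
It is stable under $SL_2^n\times GL_n$. Where the $a_i$ form a basis, write $b_i=\sum_kc_{ik}a_k$. Then $\lie I$ is given by
\begin{equation*}
c_{ik}=s^{k-i}c_{ki}\qquad(i<k).
\end{equation*}
Hence $\lie I\to\C$ is smooth. Its fiber $\lie I_0$ consists of the $z$ such that $a_1,b_1,\dots,a_i,b_i$ span a subspace $C_i$ of dimension $i$, for each $i$. So $\lie I_0$ is the open subset of $\cl T$ where, for each $i$, the vectors $a_i$ and $b_i$ do not both lie in $C_{i-1}$. Its complement has codimension $2$, and the same holds for $\lie I_0(A)\subseteq\cl T(A)$.

The varieties $\lie I_s(A)$ form a smooth family with irreducible fibers. For $0\ne f\in\Phi$, the function
\begin{equation*}
\tilde f(z,s)=f(a_1,sb_1,\dots,a_n,s^nb_n)
\end{equation*}
on this family is nonzero, and it is regular for $s\ne0$. Let $o(f)\in\Z$ be its order along the fiber $s=0$, and let $f_0$ be the restriction of $s^{-o(f)}\tilde f$ to that fiber. Then $f_0$ is nonzero, extends to $\cl T(A)$, and lies in $\Gamma_N(\lambda,\bs r)$. It has weight $o(f)$ for the action $b_i\mapsto c^ib_i$ of $c\in\C^\times$.

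Choose a basis of $\Phi$ adapted to the filtration by $o$. The corresponding functions $f_0$ with a given value of $o$ are linearly independent, and different values of $o$ give different weights. Thus $\dim\Phi\le\dim\Gamma_N(\lambda,\bs r)$.

Finally, put $l_i=\nu_i+n+1-i$ and $m=n+1-k$. The $(i,k)$ entry of the matrix defining $D_{\bs r}(\nu)$ is
\begin{equation*}
\binom{l_i+m-1}{2m-1}=\frac{l_i\prod_{c=1}^{m-1}(l_i^2-c^2)}{(2m-1)!}.
\end{equation*}
Column operations and Weyl's dimension formula give
\begin{equation*}
D_{\bs r}(\nu)=\frac{\prod_il_i\ \prod_{i<k}(l_i^2-l_k^2)}{1!\,3!\cdots(2n-1)!}=\dim V(\nu).
\end{equation*}
Again \eqref{e:bound} follows from Theorem \ref{t:jets}.

\medskip\noindent\emph{Maximality.} Call $\bs\mu$ balanced at $\alpha$ if the numbers $\mu^j(h_\alpha)$ differ by at most $1$. Among $N$-tuples of integers with a given sum, this condition characterizes those which maximize the sum of the $k$ smallest entries for all $k$.

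Let $R'$ be the set of positive roots whose coroots are the functions $\nu\mapsto\nu_i$ or $\nu\mapsto\nu_i-\nu_k$ on partitions. By \eqref{e:split}, the tuple $(\lambda^{(j)})$ is balanced at every root in $R'$. Conversely, suppose $\bs\mu\in P^+(\lambda,N)$ has this property. Then the entries of each difference $\mu^j-\mu^l$ lie either all in $\{0,1\}$ or all in $\{0,-1\}$. So the $\mu^j$ form a chain under inclusion, and in decreasing order they are given by \eqref{e:split}.

Any $\bs\mu\ge(\lambda^{(j)})$ is balanced at the roots in $R'$, so it is a permutation of $(\lambda^{(j)})$. This proves maximality. In type $A$ we have $R'=R^+$, so $(\lambda^{(j)})\ge\bs\mu$ for all $\bs\mu$. The last statement of the theorem follows.\hfill\qedsymbol

\subsection{Proof of Theorem \ref{t:false}}

(a) In these types $\theta$ is a fundamental weight, say $\omega_i$. Make $\lie g\oplus\C$ a module for $\lie g\otimes\C[t]/(t^2)$ by
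\begin{equation*}
x\cdot(y,c)=([x,y],0),\qquad(x\otimes t)\cdot(y,c)=(0,\langle x,y\rangle),
\end{equation*}
where $\langle\ ,\,\rangle$ is the Killing form. The vector $u=(x_\theta^+,0)$ satisfies \eqref{e:weyl} for $\lambda=\theta$. Also $(x_\theta^-\otimes t)u\ne0$ and $(x_\theta^-\otimes t)^2u=0$. Considering $u^{\otimes(2q+1)}$, we see that
\begin{equation*}
(x_\theta^-\otimes t)^{2q+1}v\ne0\quad\text{in }W_2((2q+1)\theta),\qquad\text{for all }q\ge0.
\end{equation*}
The corresponding vector in $V((q+1)\theta)*V(q\theta)$ is zero. Indeed, we may replace $t$ by $t-c_1$ in the associated graded module. The operator then acts only on the second factor, whose generator is killed by $(x_\theta^-)^{2q+1}$. Therefore
\begin{equation*}
\dim W_2((2q+1)\theta)>\dim V((q+1)\theta)\,\dim V(q\theta).
\end{equation*}

Write $m=qN+p$ with $0<p<N$. By \eqref{e:epi}, $W_N(m\theta)$ surjects onto
\begin{equation*}
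W_2((2q+1)\theta)*V((q+1)\theta)^{*(p-1)}*V(q\theta)^{*(N-p-1)}.
\end{equation*}
By Weyl's formula, $\dim V(a\theta)$ is log-concave in $a$. So, for all nonnegative integers $m_1,\dots,m_N$ with sum $m$,
\begin{equation}\label{e:strict}
\dim W_N(m\theta)>\dim V((q+1)\theta)^p\,\dim V(q\theta)^{N-p}\ge\prod_{j=1}^N\dim V(m_j\theta).
\end{equation}
Since $\theta$ is fundamental, this excludes all fusion products of at most $N$ nontrivial irreducible modules. With more than $N$ nontrivial factors, the weight $m\theta-\alpha_i$ would have multiplicity greater than $N$. This is impossible in $W_N(m\theta)$.

(b) Up to order, the elements of $P^+(\lambda,2)$ are $(\lambda,0)$, $(\omega_1+\omega_2,\omega_1)$, and $(2\omega_1,\omega_2)$. Only the last is balanced at the root with coroot $\nu\mapsto\nu_1+\nu_2$, so it is maximal. The weight $\lambda-\alpha_1$ has multiplicity $1$ in $V(2\omega_1)\otimes V(\omega_2)$. It has multiplicity $2$ in the quotient $V(\omega_1+\omega_2)*V(\omega_1)$ of $W_2(\lambda)$.\hfill\qedsymbol

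\section{Further Results}\label{s:further}

\subsection{Multiples of a Fundamental Weight}

The main theorem of \cite{fmm} proves Conjecture \ref{cj} for all $\lambda=m\omega_i$ when $\het_i(\theta)=1$. The set $P^+(m\omega_i,N)$ has a unique maximal element up to order. Hence Theorem \ref{t:main} removes the hypothesis on $i$ in type $C$. For simply laced $\lie g$, the hypothesis is necessary.

\begin{prop}\label{p:sharp}
Let $\lie g$ be simply laced, $\het_i(\theta)\ge2$, and $N\nmid m$. Then $W_N(m\omega_i)\not\cong V(\mu^1)*\cdots*V(\mu^N)$ for every $\bs\mu\in P^+(m\omega_i,N)$.
\end{prop}

\begin{proof}
Let $\beta$ be a root of minimal height with $\het_i(\beta)=2$. Let $J$ be its support and $\lie g_J$ the corresponding simple subalgebra. Minimality gives $\beta(h_k)\le0$ for $k\ne i$. Also $\beta(h_i)\le1$ and $\sum_k\het_k(\beta)\beta(h_k)=2$. Hence $\beta(h_k)=\delta_{ik}$ for $k\in J$. Thus $\omega_i$ restricts to the highest root of $\lie g_J$, and $\lie g_J$ is not of type $A$.

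For any $\lambda$, the part of $W_N(\lambda)$ with weights in $\lambda-\sum_{k\in J}\Z\alpha_k$ is the truncated Weyl module for $\lie g_J$. To see this, consider the Verma module defined by the first two relations in \eqref{e:weyl}. The space $U((\lie h\oplus\lie n^+)\otimes A)(x_{\alpha_k}^-)^{\lambda(h_k)+1}v$ has weights in $\lambda-\Z_{>0}\alpha_k$, and it is computed within the copy of $\lie{sl}_2\otimes A$ attached to $\alpha_k$. The kernel of the map to $W_N(\lambda)$ is generated by these spaces over $U(\lie n^-\otimes A)$. Only $k\in J$ contributes in the given weights, which proves the assertion.

The same part of $\bigotimes_jV(\mu^j)$ is the tensor product of the corresponding irreducible $\lie g_J$-modules. Now apply \eqref{e:strict} to $\lie g_J$.
\end{proof}

Since \cite[Conjecture 2.5.3]{fmm} implies Conjecture \ref{cj} for multiples of fundamental weights, it also fails for these nodes.

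\subsection{Inclusions of Tensor Products}

Theorem \ref{t:main} and \eqref{e:epi} immediately give:

\begin{cor}
Let $\lie g$ be of type $A$ or $C$ and $\bs\mu\in P^+(\lambda,N)$. Then $V(\mu^1)*\cdots*V(\mu^N)$ is a graded quotient of $V(\lambda^{(1)})*\cdots*V(\lambda^{(N)})$. In particular, the $\lie g$-module $\bigotimes_jV(\mu^j)$ is a direct summand of $\bigotimes_jV(\lambda^{(j)})$.\hfill\qedsymbol
\end{cor}

In type $A$, the ungraded statement is a theorem of Lam, Postnikov, and Pylyavskyy \cite{lpp}. In type $C$, inequalities for two factors were obtained in rank two in \cite{bk} and in the stable range in \cite{ln}.

\subsection{Final Remarks}

We have not determined the character of $W_N(\lambda)$ outside types $A$ and $C$. The proof of Theorem \ref{t:false} suggests allowing truncated Weyl modules such as $W_2(\theta)$ as factors. For simply laced $\lie g$, one may ask whether
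\begin{equation*}
W_{N+N'}(\lambda+\mu)\cong W_N(\lambda)*W_{N'}(\mu)
\end{equation*}
whenever $\lambda/N$ and $\mu/N'$ lie in a common closed alcove. In type $A$ this follows from Theorem \ref{t:main}, because the concatenation of the two tuples \eqref{e:split} is then balanced at every root. We leave the question open in types $D$ and $E$.

\begin{thebibliography}{99}

\bibitem{bk} L. Barth and D. Kus, \emph{Graded decompositions of fusion products in rank 2}, Kyoto J. Math. 62 (2022), 547--576.

\bibitem{bb} A. Beilinson and J. Bernstein, \emph{A generalization of Casselman's submodule theorem}, in: Representation Theory of Reductive Groups, Progr. Math. 40 (1983), 35--52.

\bibitem{br} R. Bezrukavnikov and S. Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 535--599.

\bibitem{brk} J. Brundan and A. Kleshchev, \emph{Representations of shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. 196 (2008), no. 918.

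\bibitem{cfs} V. Chari, G. Fourier, and D. Sagaki, \emph{Posets, tensor products and Schur positivity}, Algebra Number Theory 8 (2014), 933--961.

\bibitem{cl} V. Chari and S. Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\lie{sl}_{r+1}$}, Adv. Math. 207 (2006), 928--960.

\bibitem{cp} V. Chari and A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001), 191--223.

\bibitem{dv} D. Davis and K. Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, Ann. of Math., to appear; arXiv:2309.13215.

\bibitem{fl} B. Feigin and S. Loktev, \emph{On generalized Kostka polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 61--79.

\bibitem{ffl} J. Flake, G. Fourier, and V. Levandovskyy, \emph{Gr\"obner bases for fusion products}, arXiv:2003.05639.

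\bibitem{fou} G. Fourier, \emph{New homogeneous ideals for current algebras: filtrations, fusion products and Pieri rules}, Mosc. Math. J. 15 (2015), 49--72.

\bibitem{fmm} G. Fourier, V. Martins, and A. Moura, \emph{On truncated Weyl modules}, Comm. Algebra 47 (2019), 1125--1146. Numbering as in arXiv:1711.09631.

\bibitem{km} A. Khoroshkin and I. Makedonskyi, \emph{On fusion product and $N!/k$-conjecture}, arXiv:2610.07461.

\bibitem{king} R. C. King, \emph{Weight multiplicities for the classical groups}, Lecture Notes in Phys. 50 (1976), 490--499.

\bibitem{kl} D. Kus and P. Littelmann, \emph{Fusion products and toroidal algebras}, Pacific J. Math. 278 (2015), 427--445.

\bibitem{lpp} T. Lam, A. Postnikov, and P. Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. 129 (2007), 1611--1622.

\bibitem{lau} G. Laumon, \emph{Sur la cat\'egorie d\'eriv\'ee des $\cl D$-modules filtr\'es}, Lecture Notes in Math. 1016 (1983), 151--237.

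\bibitem{ln} T. Le and S. Nguyen, \emph{Skew hives, skew skeps, skew Schur log-concavity}, arXiv:2608.13544.

\bibitem{naoi} K. Naoi, \emph{Weyl modules, Demazure modules and finite crystals for non-simply laced type}, Adv. Math. 229 (2012), 875--934.

\bibitem{rav} B. Ravinder, \emph{Demazure modules, Chari--Venkatesh modules and fusion products}, SIGMA 10 (2014), 110.

\bibitem{sa1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

\bibitem{sa2} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem{tan} T. Tanisaki, \emph{Hodge modules, equivariant $K$-theory and Hecke algebras}, Publ. RIMS 23 (1987), 841--879.

\end{thebibliography}

\end{document}
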